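\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Fi}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Sharp thresholds for large-amplitude Boltzmann solutions]
{Sharp thresholds for large-amplitude solutions of the Boltzmann equation in bounded domains}
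\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for cutoff hard potentials in a smooth bounded domain with an isothermal diffuse wall. Duan and Wang obtained global solutions for perturbations of a Maxwellian of any weighted amplitude $M$, if the $L^2$ norm lies below a threshold depending on $M$. We remove the bound on the amplitude: smallness in a weighted $L^3+L^\infty$ norm alone gives a unique global solution, which decays exponentially. In the other direction, we construct smooth data whose solutions leave the weighted class in finite time. Together these results determine the threshold in the Duan--Wang theorem. It is of order $M^{-1/2}$ for polynomial weights, and stretched-exponential in $M$, with an explicit exponent, for Gaussian weights. We also replace their bound $CM^5\exp(CM^5)$ on the solution by $CM^2$ divided by an explicit power of $\ln M$, and show that this is optimal.
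\end{abstract}

\subjclass[2020]{Primary 35Q20, 76P05; Secondary 35A01, 35B44}
\keywords{Boltzmann equation; bounded domain; diffuse reflection; large-amplitude data; critical space; blow-up of weighted norms}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perturbation of a Maxwellian may be large pointwise and still generate a global solution of the Boltzmann equation, as long as it is small on average. In this paper we determine how small it has to be, and how large the solution can then become, for a gas enclosed by a diffusely reflecting wall.

\subsection{Boltzmann equation}
Let $\Omega\subset\R^3$ be bounded, open and connected, with smooth boundary and outward normal $n(x)$. No convexity is assumed. We consider
\begin{equation}\label{BE}
\pa_tF+v\cdot\nabla_xF=Q(F,F):=Q_+(F,F)-F\,\CA F,\qquad F|_{t=0}=F_0\geq0,
\end{equation}
where
\[
Q_+(F_1,F_2)=\int_{\R^3}\!\int_{\S^2}BF_1(u')F_2(v')\dd\omega\dd u,\qquad
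\CA F=\int_{\R^3}\!\int_{\S^2}BF(u)\dd\omega\dd u,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Writing $\cos\theta=(v-u)\cdot\omega/|v-u|$, we assume
\[
B=|v-u|^\kappa b(\cos\theta),\qquad 0\leq\kappa\leq1,\qquad 0\leq b(\cos\theta)\leq C|\cos\theta|,\qquad \int_{\S^2}b\dd\omega>0.
\]

\subsection{Boundary condition}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\gamma_\pm=\{(x,v)\in\pa\Omega\times\R^3:\pm n(x)\cdot v>0\}$. Diffuse reflection means that
\begin{equation}\label{BC}
F|_{\gamma_-}=\mu(v)Z(t,x),\qquad Z(t,x):=\sqrt{2\pi}\int_{n\cdot u>0}F(t,x,u)(n\cdot u)\dd u.
\end{equation}
We call $Z$ the \emph{flux} of $F$; the flux of $\mu$ is $1$. We always write $F=\mu+\sqrt\mu f$, and call $f_0$ \emph{admissible} if $F_0\geq0$ and $\int_{\Omega\times\R^3}\sqrt\mu f_0\dd x\dd v=0$.

\subsection{$L^\infty$ solutions of large amplitude}
Fix $0\leq\varpi<1/4$, let $\jp v=(1+|v|^2)^{1/2}$, and put
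\[
w_m(v)=\jp v^{m+\kappa-1}e^{\varpi|v|^2},\qquad m\in\R .
\]
The index is shifted so that $m=0$ will be the critical weight. Guo \cite{Guo} solved \eqref{BE}--\eqref{BC} globally for data that are small in a weighted $L^\infty$ norm. Duan and Wang extended his theorem as follows.

\begin{proposition}[{\cite[Theorem 1.2]{DW}}]\label{propDW}
Let $\varpi\leq1/64$ and $m\geq6-\kappa$. For each $M\geq1$ there is $\eps(M)>0$ such that every admissible $f_0$ with $\|w_mf_0\|_{L^\infty}\leq M$ and $\|f_0\|_{L^2}\leq\eps(M)$ generates a unique global solution, and
$\|w_mf(t)\|_{L^\infty}\leq CM^5\exp(CM^5)e^{-\lambda t}$ with constants $C,\lambda>0$.
\end{proposition}

The proof in \cite{DW} requires $\eps(M)\leq\exp(-\exp(cM^5))$.

\subsection{Main results}
Functions of $x\in\Omega$ are extended by zero to $\R^3$. Our basic space is $Y=L^3+L^\infty$ on $\R^3\times\R^3$, with the norm
\[
\|\phi\|_Y=\inf_{\alpha\geq0}\big\{\alpha+\|(|\phi|-\alpha)_+\|_{L^3}\big\}.
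\]
Taking $\alpha=\|\phi\|_{L^p}$ shows that $\|\phi\|_Y\leq2\|\phi\|_{L^p}$ for $3\leq p\leq\infty$. We identify $(y,v)$ with the line $t\mapsto(y+tv,v)$, and call the maximal time intervals on which $y+tv\in\Omega$ its \emph{flights}. For a time interval $I$ we set
\[
\phi^*(y,v)=\sup_{t\in I}|\phi(t,y+tv,v)|,\qquad\|\phi\|_{Y(I)}=\|\phi^*\|_Y .
\]
A \emph{solution} on $[0,T]$ is a function $F\geq0$ with $e^{|v|^2/6}F\in Y([0,T])$ which is absolutely continuous and satisfies \eqref{BE} on the flights of almost every line, and whose values at the ends of flights satisfy \eqref{BC} with an integrable flux. This includes all mild solutions for which $w_mf$ is bounded.

\begin{theorem}\label{thm1}
Let $0\leq\varpi<1/4$ and $m\geq0$. There are $\eps_0,\lambda,C>0$, depending only on $\Omega,B,\varpi,m$, with the following property. Every admissible $f_0$ with
\begin{equation}\label{small}
\|w_0f_0\|_Y\leq\eps_0
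\end{equation}
generates a unique global solution of \eqref{BE}--\eqref{BC}, and
\begin{equation}\label{decayY}
\|w_0f(t)\|_Y\leq Ce^{-\lambda t}\|w_0f_0\|_Y,\qquad t\geq0.
\end{equation}
If in addition $\|w_mf_0\|_{L^\infty}\leq M$ for some $M>0$, then
\begin{equation}\label{decayinf}
\|w_mf(t)\|_{L^\infty}\leq C\Big(M+\frac{M^2}{[\ln(2+M)]^{m/2}}\Big)e^{-\lambda t},\qquad t\geq0.
\end{equation}
\end{theorem}

The constant $\eps_0$ does not depend on $M$, and the data may be unbounded and contain vacuum. For $\varpi=0$ we have $w_0\leq1$, so that $\|f_0\|_{L^3}\leq\eps_0$ suffices. The next theorem shows that some smallness is necessary.

\begin{theorem}\label{thm2}
Let $0\leq\varpi<1/4$. There are $r_0,R_0,\sigma>0$ such that for $0<r\leq r_0$ and $R\geq R_0$ one can find a smooth admissible $f_0$, with $F_0/\mu$ constant outside a compact subset of $\Omega\times\R^3$, having the following properties. For $m\in\R$ and $1\leq p\leq\infty$,
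\begin{equation}\label{sizes}
\|w_mf_0\|_{L^p}\leq C_mR^{m+\frac3p}r^{\frac3p-1},\qquad
\|f_0\|_{L^p}\leq CR^4e^{-\varpi R^2/4}r^{\frac3p-1}.
\end{equation}
The unique solution exists up to the time $t_*=\sigma r/R$. For $t_*/2\leq t\leq t_*$, $x$ in a ball of radius $r/2$ and $|v|$ large, it satisfies $w_0f(t,x,v)\geq e^{|v|^2/R^2}$ almost everywhere. In particular $\|w_mf(t)\|_{L^p}=\infty$ at these times, for all $m$ and $p$.
\end{theorem}

Letting $r\to0$, we see that $L^3$ cannot be replaced in \eqref{small} by $L^p$ with $p<3$. Letting $R\to\infty$, we see that $w_0$ cannot be replaced by $w_m$ with $m<0$.

We can now give the best possible form of Proposition \ref{propDW}. Let $\eps_p(M)$ be the supremum of all $\eps$ such that every admissible $f_0$ with $\|w_mf_0\|_{L^\infty}\leq M$ and $\|f_0\|_{L^p}\leq\eps$ has a global solution with $w_mf$ bounded on finite time intervals. Define $\eps_\CE(M)$ in the same way, with $\|f_0\|_{L^p}$ replaced by the relative entropy $\CE(F_0)=\int\{F_0\ln(F_0/\mu)-F_0+\mu\}\dd x\dd v$.

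\begin{theorem}\label{thm3}
Let $0\leq\varpi<1/4$, $m\geq0$ and $1\leq p\leq\infty$. The following hold for all large $M$.
\begin{enumerate}
\item[(i)] If $\varpi=0$, then $\eps_p(M)\asymp M^{-(3/p-1)_+}$. In particular $\eps_2(M)\asymp M^{-1/2}$.
\item[(ii)] If $\varpi>0$ and $m>0$, then $\ln(1/\eps_p(M))\asymp M^{2/m}$.
\item[(iii)] If $m>0$, then $\ln(1/\eps_\CE(M))\asymp M^{2/m}$.
\item[(iv)] There is a family of admissible data with $\|w_mf_0\|_{L^\infty}\leq M$, along which $\|w_mf_0\|_{L^q}\to0$ for every $q<\infty$, whose solutions satisfy
$\sup_t\|w_mf(t)\|_{L^\infty}\geq cM^2(\ln M)^{-m/2}$.
\end{enumerate}
\end{theorem}

The lower bounds on the thresholds in (i)--(iii) come from \eqref{small}, so \eqref{decayinf} holds below them. By (iv), the dependence on $M$ in \eqref{decayinf} is optimal.

\subsection{Known results}
Renormalized solutions exist for general data \cite{DL}, and their non-uniqueness on the torus is asserted in the recent preprint \cite{OA}. Unique global solutions of large amplitude were constructed by Duan, Huang, Wang and Yang \cite{DHWY} without boundaries, and in \cite{DW} with a diffuse wall. The method has been extended to soft potentials and non-isothermal walls \cite{DHWZ,KLP}, specular reflection \cite{DKL}, external potentials \cite{KL} and $L^p_vL^\infty_x$ spaces \cite{KK}. In these works the data are bounded in $x$, and a Lebesgue norm or the relative entropy has to be small in terms of that bound. See also \cite{HJKLP} for a conditional large-data theory, \cite{CSZ} for the stability threshold of the Maxwellian in the Sobolev scale, and \cite{Qi} for well-posedness with certain singular data.

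The space $L^3_{x,v}$ is invariant under the scaling $F\mapsto sF(st,sx,v)$. It has been used near \emph{vacuum} in the whole space by Ars\'enio \cite{Ar}, by He and Jiang \cite{HJ}, and for hard potentials by He, Jiang, Kuo and Liang \cite{HJKL}. The last paper assumes that $\jp v^\ell F_0$ is small in $L^3$ and finite in $L^{15/8}$, with $\ell>2\kappa+10/9$. From these works we take the idea of combining the kinetic Strichartz estimates \cite{CP,KT} with a Hardy--Littlewood--Sobolev bound for $Q_+$. From \cite{DW} we take two further ideas: the whole loss term is kept in the collision frequency, and $Q_+$ is bounded pointwise by velocity integrals.

Concerning Theorem \ref{thm2}, Gaussian upper bounds propagate for the homogeneous equation, possibly with a smaller rate \cite{GPV}. Lee, Park and Yun \cite{LPY} describe the blow-up of exponentially weighted norms for that equation as $t\to\infty$. Finite-time blow-up is known if the loss term is deleted \cite{ACI}. Our proof iterates a lower bound for $Q_+$, in the manner of Pulvirenti and Wennberg \cite{PW}.

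\subsection{Strategy of the proof}
Write $g=w_0|f|$ and $h=w_m|f|$.

\smallskip
\noindent(a) \emph{Gain term.} We define a family $[\,\cdot\,](v)$ of $L^2$ averages in velocity such that $w_m|\Gamma_+(f,f)|\leq C\jp v[h][g]$, where $\Gamma_+$ is the quadratic gain term. No supremum norm appears on the right. The factor $\jp v$ is compensated by the duration of a flight.

\smallskip
\noindent(b) \emph{Estimate in $Y$.} Since $g$ is dominated by the free evolution of $g^*$, the Strichartz estimates of the whole space apply in any domain. They control $\|g\|_{Y(I)}$ on bounded intervals $I$.

\smallskip
\noindent(c) \emph{Time-decay.} Particles emitted by the wall keep $\CA F$ bounded below in the whole domain at most times. This gives a contraction in $Y$ up to a weighted $L^1$ norm, which is controlled by the linear theory.

\smallskip
\noindent(d) \emph{Estimate in $L^\infty$.} We prove $[h]\leq CM$ by splitting the Duhamel integral at the time $\|g(0)\|_Y/\sup[h]$, using a slightly subcritical estimate on one side and a slightly supercritical one on the other. No Gronwall argument is needed, and (a) then bounds $h$.

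\smallskip
\noindent(e) \emph{Blow-up.} Two fast particles with nearly orthogonal velocities can pass almost all their energy to one of them. The Gaussian weight does not penalize such collisions, and their repetition changes the rate of the tail. The loss term is controlled with a weaker weight.

\subsection{Prospects}
In Theorem \ref{thm2} it is the prescribed Gaussian tail that is lost, while $e^{|v|^2/6}F$ stays bounded on $[0,t_*]$. We do not decide whether $F$ or its density can become unbounded when $\kappa\leq1$. For $\sqrt3<\kappa\leq2$ the density can, by \cite{JSWZZ}. It would also be interesting to treat specular reflection, where the argument in (c) is not available.

\subsection{Arrangement of the paper}
Section \ref{sec2} contains the collision and dispersive estimates, Section \ref{sec3} the linear transport problem, and Section \ref{sec4} the local theory. The a priori estimates of Section \ref{sec5} lead to Theorem \ref{thm1} in Section \ref{sec6}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec7}. The appendix states the linear decay theorem that we quote.

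\subsection{Notations}
Positive constants $c,C$ may depend on $\Omega,B$ and on the exponents of the weights and norms involved. Any other dependence is shown by subscripts. We write $X\asymp X'$ if $cX\leq X'\leq CX$. We put $d_\Omega=\operatorname{diam}\Omega$ and $\Sigma_I=I\times\pa\Omega$. On $I\times\gamma_\pm$ we use the measure $|n\cdot v|\dd t\dd S_x\dd v$. HLS stands for the Hardy--Littlewood--Sobolev inequality.

\section{Preliminaries}\label{sec2}

\subsection{Reformulation}
Put $\Gamma_+(f_1,f_2)=\mu^{-1/2}Q_+(\sqrt\mu f_1,\sqrt\mu f_2)$ and
\[
Kf=\Gamma_+(f,\sqrt\mu)+\Gamma_+(\sqrt\mu,f)-\sqrt\mu\,\CA(\sqrt\mu f),\qquad
\Gamma(f,f)=\Gamma_+(f,f)-f\CA(\sqrt\mu f).
\]
With $\nu=\CA\mu$, equation \eqref{BE} takes either of the forms
\begin{align}
(\pa_t+v\cdot\nabla_x+\CA F)f&=Kf+\Gamma_+(f,f),\label{eqf}\\
(\pa_t+v\cdot\nabla_x+\nu-K)f&=\Gamma(f,f).\label{eqf2}
\end{align}
We shall use Carleman's representation. Setting $\xi=v'-v$ and $\xi'=u'-v$, we have $\xi\perp\xi'$, $u=v+\xi+\xi'$, and
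\begin{equation}\label{carl}
\int_{\R^3}\!\int_{\S^2}|v-u||\cos\theta|\,\Theta(v',u')\dd\omega\dd u
=2\int_{\R^3}\frac{\dd\xi}{|\xi|}\int_{\xi^\perp}\Theta(v+\xi,v+\xi')\dd\xi'.
\end{equation}
The measure on the right is $2\delta(\xi\cdot\xi')\dd\xi\dd\xi'$, so it is symmetric in $\xi$ and $\xi'$.

\subsection{Velocity averages}
For $\eta\neq v$ let $e=(\eta-v)/|\eta-v|$, and define
\[
k(v,\eta)=\frac{\exp\{-(\eta\cdot e)^2/8\}}{|v-\eta|^{1/3}\jp{v-\eta}^{2/3}},\qquad
[\phi]_r(v)=\Big(\frac1{\jp v}\int_{\R^3}k(v,\eta)|\phi(\eta)|^r\dd\eta\Big)^{1/r},\qquad[\phi]=[\phi]_2.
\]
Since $\eta$ and $v$ have the same component orthogonal to $e$, we have
\begin{equation}\label{kbasic}
|\eta|^2\leq|v|^2+(\eta\cdot e)^2,\qquad
\jp{v-\eta}^{-1}e^{-|\eta|^2/8}\leq k(v,\eta)\leq|v-\eta|^{-1}.
\end{equation}

\begin{lemma}\label{lemk}
For $s\geq0$, $r>0$ and $15/4<p<\infty$,
\begin{gather}
[\jp\cdot^s]_r\leq C\jp v^s,\qquad[\phi]\leq C[\phi]_{5/2},\qquad\|k(v,\cdot)\|_{L^2}\leq C,\label{ka}\\
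[\jp\cdot^s\phi]\leq C\jp v^{s-\frac7{12}}\|\phi\|_{L^{12/5}},\label{kb}\\
[\jp\cdot^{2/p}\phi]_{5/2}\leq C\|\phi\|_{L^p},\label{kc}\\
\int_{\R^3}\jp\eta^2e^{-|\eta|^2/4}|\phi|\dd\eta\leq C\jp v[\phi](v).\label{kd}
\end{gather}
\end{lemma}

\begin{proof}
Write $\eta=v+\rho e$, so that $\eta\cdot e=\rho+v\cdot e$. By \eqref{kbasic}, $\jp\eta\leq\jp v\jp{\eta\cdot e}$. Hence, for $1\leq q\leq6$,
\[
\jp v^{-sq}\|\jp\cdot^sk(v,\cdot)\|_{L^q}^q
\leq C\int_{\S^2}\int_0^\infty\jp\rho^{2-q}\exp\{-c(\rho+v\cdot e)^2\}\dd\rho\dd e
\leq C\int_0^1\jp{\tau v}^{2-q}\dd\tau .
\]
This gives
\[
\|\jp\cdot^sk(v,\cdot)\|_{L^q}\leq C\jp v^{s+\frac2q-1}\quad(1\leq q<3),\qquad
\|\jp\cdot^sk(v,\cdot)\|_{L^6}\leq C\jp v^{s-\frac16}.
\]
The cases $q=1,2$ give \eqref{ka}. H\"older's inequality gives \eqref{kb} with $q=6$, and \eqref{kc} with $1/q=1-5/(2p)>1/3$. Finally, \eqref{kd} follows from the Cauchy--Schwarz inequality and the lower bound on $k$ in \eqref{kbasic}.
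\end{proof}

\subsection{Pointwise estimates on the gain term}

\begin{lemma}\label{lemgain}
Let $1/6\leq a<1/2$, $m\geq0$ and $W=\jp v^{\kappa-1}e^{a|v|^2}$. With $g_i=W|F_i|$ and $h_i=\jp v^mg_i$,
\begin{equation}\label{gain}
\jp v^mW|Q_+(F_1,F_2)|\leq C\jp v\big([h_1][g_2]+[g_1][h_2]\big).
\end{equation}
Moreover, with $g=w_0|f|$ and $h=w_m|f|$,
\begin{equation}\label{gainf}
w_m|\Gamma_+(f,f)|\leq C\jp v[h][g],\qquad w_m|Kf|\leq C[h],\qquad|\CA(\sqrt\mu f)|\leq C\jp v\,[g](0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\jp v^m\leq C\jp{v'}^m+C\jp{u'}^m$, it is enough to prove \eqref{gain} for $m=0$. Conservation of energy gives $\jp{v'}\jp{u'}\leq\jp v^2\jp u^2\leq C\jp v\jp{v-u}\jp u^3$. Therefore
\[
\frac{|v-u|^{\kappa-1}W(v)}{W(v')W(u')}
=e^{-a|u|^2}\Big(\frac{\jp{v'}\jp{u'}}{\jp v|v-u|}\Big)^{1-\kappa}
\leq C\Big(1+\frac1{|v-u|}\Big)e^{-|u|^2/8}.
\]
Insert this in \eqref{carl}. Let $\chi(\xi)=(|\xi|/\jp\xi)^{2/3}$, and apply the Cauchy--Schwarz inequality to the product of $g_2(v+\xi)\sqrt{\chi(\xi)/\chi(\xi')}$ and $g_1(v+\xi')\sqrt{\chi(\xi')/\chi(\xi)}$. By symmetry we get $W|Q_+(F_1,F_2)|\leq C(T_1T_2)^{1/2}$, where
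\[
T_i=\int_{\R^3}g_i(v+\xi)^2\frac{\chi(\xi)}{|\xi|}\int_{\xi^\perp}\frac{1+|\xi'|^{-1}}{\chi(\xi')}e^{-|v+\xi+\xi'|^2/8}\dd\xi'\dd\xi .
\]
The fraction in the inner integral is at most $C(1+|\xi'|^{-5/3})$, which is locally integrable on a plane. So the inner integral is at most $C\exp\{-(\eta\cdot e)^2/8\}$, where $\eta=v+\xi$. Hence $T_i\leq C\jp v[g_i]^2$, and \eqref{gain} follows.

The choice $a=1/4+\varpi$ gives the first bound in \eqref{gainf}. It also handles the two gain terms in $K$, because $[w_m\sqrt\mu]\leq C\jp v^{-1}$ by \eqref{kbasic}. The remaining bounds follow from $|f|\leq\jp vg$ and \eqref{kd}.
\end{proof}

The following lower bound will be used in Section \ref{sec7}.

\begin{lemma}\label{lemlow}
There is $\sigma\in(0,1/2)$ such that, for all large $|v|$, the set
\[
\mathcal G_v=\{(u,\omega):|u|\leq1,\ \sigma|v|\leq|v'|,|u'|\leq(1-\sigma)|v|\}
\]
satisfies $\int_{\mathcal G_v}B\dd\omega\dd u\geq c|v|^\kappa$.
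\end{lemma}

\begin{proof}
Choose $\sigma$ so that $b$ has positive integral over $\{2\sigma\leq|\cos\theta|,|\sin\theta|\leq1-2\sigma\}$. The claim follows from $|u'-u|=|v-u||\cos\theta|$ and $|v'-u|=|v-u||\sin\theta|$.
\end{proof}

\subsection{Integrals along lines}
Let $U(t)\phi(x,v)=\phi(x-tv,v)$. The adjoint of $\phi\mapsto U(\cdot)\phi$ is
\[
\CX G(y,v)=\int_\R G(t,y+tv,v)\dd t .
\]
When working on an interval $I$, we extend $G$ by zero outside $I\times\Omega\times\R^3$. We need the following case of the Strichartz estimates \cite{CP,KT}:
\begin{equation}\label{str}
\|U\phi\|_{L^{4p/3}_{t,x}L^{4p/5}_v}\leq C\|\phi\|_{L^p}\quad(p=\tfrac32,\,3),\qquad
\|\CX G\|_{L^3}\leq C\|G\|_{L^2_{t,x}L^6_v}.
\end{equation}
We recall the proof. Replacing $\phi$ by $|\phi|^{p/2}$ reduces the first bound to $p=2$. Interpolation between $\|U(t)\|_{L^1_xL^\infty_v\to L^\infty_xL^1_v}\leq|t|^{-3}$ and the conservation of the $L^2$ norm gives $\|U(t)\|_{L^{8/5}_xL^{8/3}_v\to L^{8/3}_xL^{8/5}_v}\leq|t|^{-3/4}$. The $TT^*$ argument and HLS in time then prove the case $p=2$. The second bound is the dual of the case $p=3/2$.

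\begin{lemma}\label{lemline}
Let $0\leq g\in Y(I)$. There are a number $\alpha\geq0$ and a function $\zeta(t,x)=\|(g-\alpha)_+\|_{L^{12/5}_v}$ such that, for $s\geq0$,
\begin{equation}\label{az}
\alpha+\|\zeta\|_{L^4(I\times\Omega)}\leq C\|g\|_{Y(I)},\qquad
[\jp\cdot^sg]\leq C\jp v^s\big(\alpha+\jp v^{-\frac7{12}}\zeta\big),
\end{equation}
with $C$ independent of $I$. If $|I|\leq T$ and $N\geq1$, then
\begin{gather}
\|\CX(\jp v[g]^2)\|_Y\leq C_T\|g\|_{Y(I)}^2,\label{X1}\\
\|\CX[g]\|_Y\leq C_T|I|^{1/2}\|g\|_{Y(I)},\qquad
\|\Fi_{|v|>N}\CX[g]\|_Y\leq C_TN^{-1}\|g\|_{Y(I)}.\label{X2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $\alpha+\|(g^*-\alpha)_+\|_{L^3}\leq2\|g\|_{Y(I)}$. Since $(g-\alpha)_+\leq U(g^*-\alpha)_+$, \eqref{az} follows from \eqref{str}, \eqref{ka} and \eqref{kb}. Next,
\[
\jp v[g]^2\leq C\alpha^2\jp v+2|\cdot|^{-1}*_v(g-\alpha)_+^2 .
\]
During $I$ a line spends a time at most $\min\{|I|,d_\Omega/|v|\}\leq C_T\jp v^{-1}$ in $\Omega$. So the first term contributes at most $C_T\alpha^2$ in $L^\infty$. By HLS the $L^6_v$ norm of the second is at most $C\zeta^2$, so by \eqref{str} it contributes at most $C\|\zeta\|_{L^4}^2$ in $L^3$. This proves \eqref{X1}. To get \eqref{X2}, use $[g]\leq\ell^{-1}\jp v[g]^2+\ell\jp v^{-1}$ with $\ell=|I|^{-1/2}\|g\|_{Y(I)}$ and with $\ell=N\|g\|_{Y(I)}$.
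\end{proof}

\section{Linear problem}\label{sec3}

\subsection{Mild form}
Let $I=[0,T]$, and let $\mathcal R\geq0$ be integrable along almost every line. We consider
\begin{equation}\label{lin}
(\pa_t+v\cdot\nabla_x+\mathcal R)F=S,\qquad F|_{t=0}=F_0,
\end{equation}
with the boundary condition \eqref{BC}. Here $F$ may change sign. Put $\tb=\inf\{\tau>0:x-\tau v\notin\Omega\}$, $\xb=x-\tb v$, and
\[
E(\tau)=\exp\Big\{-\int_0^\tau\mathcal R(t-s,x-sv,v)\dd s\Big\}.
\]
Integration along a flight gives, both in the interior and on $\gamma_+$,
\begin{equation}\label{mild}
\begin{split}
F(t,x,v)&=\Psi(t,x,v)+\Fi_{\tb<t}\,E(\tb)\mu(v)Z(t-\tb,\xb),\\
\Psi(t,x,v)&=\Fi_{t\leq\tb}E(t)F_0(x-tv,v)+\int_0^{\min\{t,\tb\}}E(\tau)S(t-\tau,x-\tau v,v)\dd\tau .
\end{split}
\end{equation}
Let $Z_\Psi$ be the flux of $\Psi$. Taking fluxes in \eqref{mild} yields $Z=Z_\Psi+\CJ_EZ$, where $\CJ_E$ is a positive operator dominated by
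\[
\CJ Z(t,x)=\sqrt{2\pi}\int_{n\cdot v>0}\Fi_{\tb<t}\,Z(t-\tb,\xb)\mu(v)(n\cdot v)\dd v .
\]

\subsection{The boundary operator}

\begin{lemma}\label{lemJ}
We have $\|\CJ Z\|_{L^\infty(\Sigma_I)}\leq C\|Z\|_{L^2(\Sigma_I)}$ with $C$ independent of $T$. For $1\leq p\leq\infty$, we have $\sum_{j\geq0}\|\CJ^j\|_{L^p(\Sigma_I)\to L^p(\Sigma_I)}\leq C_T$.
\end{lemma}

\begin{proof}
Use the variables $\tau=\tb$ and $y=\xb$, so that $v=(x-y)/\tau$ and $\dd v=\tau^{-3}|n(y)\cdot v|\dd S_y\dd\tau$. For $x,y\in\pa\Omega$, both $|n(x)\cdot(x-y)|$ and $|n(y)\cdot(x-y)|$ are at most $C|x-y|^2$. Thus the kernel of $\CJ$ with respect to $\dd S_y\dd\tau$ is at most
\[
C\tau^{-5}|x-y|^4e^{-|x-y|^2/(2\tau^2)}\leq J(\tau,x,y):=C\tau^{-1}e^{-|x-y|^2/(4\tau^2)}.
\]
Now $\int_{\pa\Omega}J^2\dd S_y\leq C\min\{1,\tau^{-2}\}$, which proves the first claim. Also, $J$ is symmetric in $x,y$ and $\int_{\pa\Omega}J\dd S_y\leq C\tau$. By Schur's test, $e^{-\ell t}\CJ e^{\ell t}$ has norm at most $C\ell^{-2}\leq1/2$ on each $L^p$ if $\ell$ is large. This proves the second claim.
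\end{proof}

\subsection{Existence and estimates}

\begin{lemma}\label{lemlin}
Let $W(v)$ satisfy $W\geq ce^{|v|^2/10}$ and $W\mu\leq Ce^{-c|v|^2}$. Put $\Phi=W|F_0|+\CX(W|S|)$. If $\Phi$ belongs to $L^p$, $1\leq p\leq\infty$, or to $Y$, then \eqref{lin} has exactly one solution with integrable flux. It is nonnegative if $F_0,S\geq0$, and it satisfies
\begin{gather}
\|(WF)^*\|_{L^p}+\|WF\|_{L^p(I\times\gamma_+)}+\|Z\|_{L^p(\Sigma_I)}\leq C_T\|\Phi\|_{L^p},\label{linp}\\
\|WF\|_{Y(I)}+\|Z\|_{L^3(\Sigma_I)}\leq C_T\|\Phi\|_Y.\label{linY}
\end{gather}
The constant $C_T$ is nondecreasing in $T$ and independent of $\mathcal R$.
\end{lemma}

\begin{proof}
The map $(t,x,v)\mapsto(x-tv,v)$ on $I\times\gamma_\pm$ has Jacobian $|n\cdot v|$. By the area formula, the integral of a function over $I\times\gamma_+$ equals the integral over all lines of the sum of its values at their exit points. The same holds for $\gamma_-$ and entry points.

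Different flights of a line are disjoint. Hence both $(W\Psi)^*$ and the sum of $W|\Psi|$ over the exit points are at most $\Phi$. With H\"older's inequality this gives
\begin{equation}\label{out}
\|Z_\Psi\|_{L^p(\Sigma_I)}\leq C\|W\Psi\|_{L^p(I\times\gamma_+)}\leq C\|\Phi\|_{L^p}.
\end{equation}
The function $\mathcal BZ=\Fi_{\tb<t}W\mu\,Z(t-\tb,\xb)$ is constant on each flight. Bounding a supremum over flights by an $\ell^p$ sum, we get
\begin{equation}\label{in}
\|(\mathcal BZ)^*\|_{L^p}+\|\mathcal BZ\|_{L^p(I\times\gamma_+)}\leq2\|W\mu Z\|_{L^p(I\times\gamma_-)}\leq C\|Z\|_{L^p(\Sigma_I)}.
\end{equation}
The constants in \eqref{out} and \eqref{in} do not depend on $T$. By Lemma \ref{lemJ}, the only integrable solution of the flux equation is $Z=\sum_j\CJ_E^jZ_\Psi$. Formula \eqref{mild} then defines $F$, and positivity and \eqref{linp} follow.

For \eqref{linY}, split $F_0$ and $S$ according to whether $\Phi\leq2\alpha$ on the corresponding line. Apply \eqref{linp} with $p=\infty$ to the first part. Apply it with $p=3$ to the second, using $\Phi\Fi_{\Phi>2\alpha}\leq2(\Phi-\alpha)_+$. Then minimize over $\alpha$.
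\end{proof}

\section{Local-in-time existence and uniqueness}\label{sec4}

Write $\|F\|_{a,j}=\|\jp v^je^{a|v|^2}F\|_{L^\infty}$. The next lemma extends \cite[Theorem 4.1]{DW} to the weights that we need, by the same iteration.

\begin{lemma}\label{lemloc}
Let $1/6\leq a<1/2$, $j\geq3$, $F_0\geq0$ and $\|F_0\|_{a,j}<\infty$. There is a solution on $[0,c/(1+\|F_0\|_{a,j})]$ with $\|F(t)\|_{a,j}\leq C\|F_0\|_{a,j}$.
\end{lemma}

\begin{proof}
By \eqref{kbasic}, $[\jp\cdot^{-2}]\leq C\jp v^{-1}$. Hence \eqref{gain} with $m=i+1-\kappa$ gives $\|Q_+(F_1,F_2)\|_{a,i}\leq C\|F_1\|_{a,i}\|F_2\|_{a,i}$ for $i\geq2$. Let $F^0=0$, and let $F^{l+1}\geq0$ solve \eqref{lin} with $\mathcal R=\CA F^l$ and $S=Q_+(F^l,F^l)$. By \eqref{linp} with $p=\infty$ and induction, $\|F^l(t)\|_{a,j}\leq C\|F_0\|_{a,j}$ on the stated interval.

The difference $F^{l+1}-F^l$ solves \eqref{lin} with zero data and the source
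\[
Q_+(F^l,F^l)-Q_+(F^{l-1},F^{l-1})-F^l\CA(F^l-F^{l-1}).
\]
The norm $\|\cdot\|_{a,j-1}$ of this source is at most $C\|F_0\|_{a,j}\|F^l-F^{l-1}\|_{a,j-1}$. For small $c$ the iterates and their traces therefore converge geometrically in this norm, and the limit is a solution.
\end{proof}

For unbounded solutions the loss term is not controlled in the critical norm. We therefore compare solutions in $L^{3/2}$.

\begin{lemma}\label{lemstab}
Let $F,\tilde F$ be solutions on $I=[0,T]$, and let $d=e^{|v|^2/8}|F-\tilde F|$. Then
\[
\|d^*\|_{L^{3/2}}+\|d\|_{L^{3/2}(I\times\gamma_+)}\leq C'\|d(0)\|_{L^{3/2}},
\]
where $C'$ depends on $T$ and on a bound for $\|e^{|v|^2/6}(F+\tilde F)\|_{Y(I)}$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
Let $G=\jp v^2e^{|v|^2/8}(F+\tilde F)$. For fixed $v$, the lines meeting $\Omega$ during $I$ have measure at most $C_T\jp v$. The spare Gaussian decay thus gives $G^*\in L^3$ and $d^*\in L^{3/2}$.

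The function $D=F-\tilde F$ solves \eqref{lin} with $\mathcal R=\CA F$ and $S=Q_+(D,F)+Q_+(\tilde F,D)-\tilde F\CA D$. We claim that, for $\phi\geq0$,
\begin{equation}\label{tri}
\int_{\R^3}e^{|v|^2/8}|S|\phi\dd v\leq C\|d\|_{L^{6/5}_v}\|G\|_{L^{12/5}_v}\|\phi\|_{L^{12/5}_v}.
\end{equation}
For the last term of $S$ this follows from $|\CA D|\leq C\jp v\|d\|_{L^{6/5}_v}$ and $\jp v^{-1}\in L^6$. For the gain terms, bound $B$ by a multiple of $B_0=|v-u|^\kappa|\cos\theta|$, use the symmetry in \eqref{carl}, and exchange $(v,u)$ with $(v',u')$. Their contribution is at most
\[
C\int_{\R^3}d(v)V(v)\dd v,\qquad V(v)=\iint B_0e^{-|u'|^2/8}G(u)\phi(v')\dd\omega\dd u .
\]
Under $|\cos\theta|\dd\omega$, the point $u'$ is uniformly distributed on the sphere with diameter $[u,v]$. So
\[
\int_{\S^2}B_0e^{-|u'|^2/8}\dd\omega\leq C|v-u|^\kappa\jp{v-u}^{-2}\leq C|v-u|^{-1}.
\]
By \eqref{carl} we also have $\iint B_0e^{-|u'|^2/8}\phi(v')^2\dd\omega\dd u\leq C|\cdot|^{-1}*\phi^2$. The Cauchy--Schwarz inequality gives $V^2\leq C(|\cdot|^{-1}*G^2)(|\cdot|^{-1}*\phi^2)$. By HLS, $\|V\|_{L^6}\leq C\|G\|_{L^{12/5}}\|\phi\|_{L^{12/5}}$, which proves \eqref{tri}.

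Take $\phi=U\psi$ with $\psi\in L^3$, and integrate \eqref{tri} over $I'\times\Omega$, where $I'\subset I$ is an interval. By \eqref{str} and duality, with $\CX$ and $d^*$ taken over $I'$,
\[
\|\CX(e^{|v|^2/8}|S|)\|_{L^{3/2}}\leq C\|G\|_{L^4(I'\times\Omega;L^{12/5}_v)}\|d^*\|_{L^{3/2}}.
\]
Since $\|G\|_{L^4_{t,x}L^{12/5}_v}\leq C\|G^*\|_{L^3}$, we can divide $I$ into a controlled number of intervals $I'$ on which this term is absorbed in \eqref{linp} with $p=3/2$. Applying \eqref{linp} successively on them completes the proof.
\end{proof}

\section{A priori estimates}\label{sec5}

In this section $F$ is a solution on $[0,T]$ with admissible data, and $w_{10}f$ is bounded. This bound is used only qualitatively, and no constant depends on $T$. Let $g=w_0|f|$, let $z=Z-1$ be the flux of $\sqrt\mu f$, and define $E$ with $\mathcal R=\CA F$. Set
\[
\CN(t)=\|g(t)\|_Y,\qquad\CL(t)=\|\jp v^{-6}f(t)\|_{L^1}\leq C\CN(t).
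\]
We shall apply Section \ref{sec3} to $\sqrt\mu f$, using \eqref{eqf} and $W=w_0/\sqrt\mu$.

\subsection{Estimate in $Y$ on bounded intervals}

\begin{lemma}\label{lemY}
For each $T_0>0$ there is $\delta(T_0)>0$ such that, if $I=[s,t]\subset[0,T]$, $|I|\leq T_0$ and $\CN(s)\leq\delta(T_0)$, then
\[
\sup_I\CN\leq\|g\|_{Y(I)}\leq C_{T_0}\CN(s),\qquad\|z\|_{L^3(\Sigma_I)}\leq C_{T_0}\CN(s).
\]
\end{lemma}

\begin{proof}
Let $X(t)=\|g\|_{Y([s,t])}$. At any given time almost every line is off $\pa\Omega$, and $g\leq C\jp v^{-10}$. By dominated convergence in $L^3$, the functions $X$ and $\CN$ are continuous, and $X(s)=\CN(s)$. For $t-s\leq1$, estimates \eqref{linY}, \eqref{gainf}, \eqref{X1} and \eqref{X2} give
\[
X(t)+\|z\|_{L^3(\Sigma_I)}\leq C\big\{\CN(s)+(t-s)^{1/2}X(t)+X(t)^2\big\}.
\]
A continuity argument proves the lemma for a small fixed $T_0$. The general case follows by iteration.
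\end{proof}

\subsection{Lower bound on the collision frequency}

\begin{lemma}\label{lemdamp}
There are $\delta_1,\nu_1>0$ such that, if $\CN\leq\delta_1$ on $[0,T]$, then $E(\tau)\leq Ce^{-\nu_1\tau}$ for $0\leq\tau\leq\min\{t,\tb\}$, along almost every line.
\end{lemma}

\begin{proof}
Let $\underline\nu(t)\geq0$ be the essential infimum of $\CA F(t)$ over $\Omega\times\R^3$. It suffices to show that $\int_s^{s+1}\underline\nu\dd t\geq\nu_1$ whenever $2d_\Omega\leq s\leq T-1$. After a translation in time we may take $s=2d_\Omega$, and we work on $I=[0,s+1]$.

Put $\varrho(t,x)=[g(t,x,\cdot)](0)$, extended by zero outside $I\times\Omega$. By Lemmas \ref{lemY}, \ref{lemline} and \ref{lemJ},
\[
\|\varrho\|_{L^4}+\|\CJ|z|\|_{L^\infty}\leq C\delta_1 .
\]
Let $\mathbb A=\{1\leq|u|\leq2\}$ and $P(t,x,u)=\int_0^{d_\Omega}\varrho(t-\tau,x-\tau u)\dd\tau$. By H\"older's inequality, for every $x$,
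\[
\int_{\mathbb A}P\dd u\leq Cq(t),\qquad q(t):=\int_0^{d_\Omega}\tau^{-3/4}\|\varrho(t-\tau)\|_{L^4_x}\dd\tau,
\]
and $\|q\|_{L^4}\leq C\delta_1$ by Young's inequality. For $u\in\mathbb A$ we have $\tb\leq d_\Omega$, and $\CA F\leq C(1+\varrho)$ by \eqref{gainf}. Drop the gain term in the mild form of \eqref{BE} and use $e^{-CP}\geq1-CP$. For $t>d_\Omega$ and $u\in\mathbb A$ this gives
\begin{equation}\label{Flow}
F(t,x,u)\geq c\mu(u)\big\{\min\{Z(t-\tb,\xb),1\}-CP(t,x,u)\big\}.
\end{equation}
We use \eqref{Flow} first on $\gamma_+$, with $\min\{Z,1\}\geq1-|z|$. Taking the flux, we get
\[
\min\{Z(t,x),1\}\geq c-C\delta_1-Cq(t),\qquad t>d_\Omega .
\]
We then insert this bound in \eqref{Flow} at interior points. For $t>2d_\Omega$,
\[
\CA F(t,x,v)\geq c\int_{\mathbb A}\min\{1,|v-u|\}F\dd u\geq c_1-C\delta_1-Cq(t)-C\int_{\mathbb A}q(t-\tb(x,u))\dd u .
\]
Since $\tb(x,u)=\tb(x,u/|u|)/|u|$, integration in $|u|$ bounds the last integral by $C\mathcal Mq(t)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This bound is independent of $x$. The maximal theorem now yields $\int_s^{s+1}\underline\nu\dd t\geq c_1-C\delta_1\geq c_1/2=:\nu_1$ if $\delta_1$ is small.
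\end{proof}

\subsection{Exponential time-decay in $Y$}

\begin{lemma}\label{lemcontr}
There are $T_1,\delta_2>0$ such that, if $I=[s,s+T_1]\subset[0,T]$ and $\CN(s)\leq\delta_2$, then
\[
\CN(s+T_1)\leq\tfrac12\CN(s)+C\sup_I\CL .
\]
\end{lemma}

\begin{proof}
Take $s=0$, and write $\eps=\CN(0)$ and $L=\sup_I\CL$. We shall choose $T_1$ first and $\delta_2$ afterwards, so Lemmas \ref{lemY} and \ref{lemdamp} may be used on $I$. Call a quantity \emph{negligible} if for each $\delta>0$ it is at most $\delta\eps+C_{\delta,T_1}(L+\eps^2)$. By Young's inequality, $C_{T_1}L^\vartheta\eps^{1-\vartheta}$ is negligible for $0<\vartheta<1$.

\smallskip
\noindent\emph{Step 1. The source.} We claim that $\|\CX(w_0|Kf+\Gamma_+(f,f)|)\|_Y$ is negligible. By \eqref{gainf}, \eqref{X1} and \eqref{X2}, it is enough to consider, for fixed $N$,
\[
\|\Fi_{|v|\leq N}\CX[g]\|_{L^3}\leq T_1^{2/3}\|\Fi_{|v|\leq N}[g]\|_{L^3_{t,x,v}}.
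\]
The $L^4_{t,x,v}$ norm of $\Fi_{|v|\leq N}[g]$ is at most $C_{N,T_1}\eps$, by \eqref{az}. For the $L^2$ norm, \eqref{kbasic} gives $\int_{|v|\leq N}k(v,\eta)\dd v\leq C_Ne^{-|\eta|^2/8}$. Hence, with integrals over $I\times\Omega\times\R^3$,
\begin{align*}
\|\Fi_{|v|\leq N}[g]\|_{L^2}^2\leq C_N\int e^{-|\eta|^2/8}g^2
&\leq C_N\Big(\int e^{-|\eta|^2/4}g\Big)^{2/7}\Big(\int e^{-3|\eta|^2/40}g^{12/5}\Big)^{5/7}\\
&\leq C_{N,T_1}L^{2/7}\eps^{12/7}.
\end{align*}
Here we used $\varpi<1/4$ and \eqref{az}. Interpolation between $L^2$ and $L^4$ proves the claim.

\smallskip
\noindent\emph{Step 2. The initial data.} Let $\sqrt\mu f^1$ solve \eqref{lin} with $\mathcal R=\CA F$, $S=0$ and data $\sqrt\mu f_0$, and let $z^1$ be its flux. By Step 1 and \eqref{linY}, $\|w_0(f-f^1)(T_1)\|_Y$ is negligible. We have $\|z^1\|_{L^3}\leq C_{T_1}\eps$ by \eqref{linY}, and $\|z^1\|_{L^1}\leq C_{T_1}L$ by \eqref{linp} with $W=e^{|v|^2/8}$. So $\|\CJ|z^1|\|_{L^\infty}\leq C\|z^1\|_{L^2}$ is negligible.

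Let $z^0$ be the flux of $\Fi_{t\leq\tb}\sqrt\mu|f_0|(x-tv,v)$. By Lemma \ref{lemdamp}, $|z^1|\leq Ce^{-\nu_1t}z^0+\CJ|z^1|$. Using that lemma again in \eqref{mild}, we find
\[
w_0|f^1(T_1)|\leq Ce^{-\nu_1T_1}\big\{U(T_1)g(0)+\mathcal Bz^0(T_1)\big\}+C\|\CJ|z^1|\|_{L^\infty}.
\]
The expression in braces is a linear function of $g(0)$. By \eqref{out} and \eqref{in}, this linear map is bounded on $L^3$ and on $L^\infty$, hence on $Y$, uniformly in $T_1$.

We have shown that $\CN(T_1)\leq(Ce^{-\nu_1T_1}+\delta)\eps+C_{\delta,T_1}(L+\eps^2)$, with $C$ independent of $T_1$. Take $\delta=1/6$, then $T_1$ large, and finally $\delta_2$ small.
\end{proof}

\begin{lemma}\label{lemdecay}
There are $\delta_3>0$ and $0<\lambda\leq\nu_1/2$ such that $\CN(0)\leq\delta_3$ implies $\CN(t)\leq Ce^{-2\lambda t}\CN(0)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be as in the appendix. Choose $\lambda\leq\min\{\nu_1/2,\lambda_0/4\}$ with $e^{2\lambda T_1}\leq3/2$, and put $\CN_*(t)=\sup_{s\leq t}e^{2\lambda s}\CN(s)$. Suppose that $\CN_*(t)$ is small. By \eqref{gainf},
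\[
|\Gamma(f,f)|\leq C\jp v^2\big([g]^2+g\,[g](0)\big).
\]
On each interval $[j,j+1]\cap[0,t]$, Lemma \ref{lemline} therefore gives $\|\jp v^{-6}\Gamma(f,f)\|_{L^1_v}\leq C(\alpha+\zeta)^2$. By Lemma \ref{lemY}, the integral of this over that interval and $\Omega$ is at most $C\CN(j)^2$.

Both $f_0$ and $\Gamma(f,f)$ belong to $L^2$ and are orthogonal to $\sqrt\mu$. Duhamel's formula for \eqref{eqf2} and \eqref{L1decay} give
\[
\CL(t)\leq Ce^{-\lambda_0t}\CN(0)+C\sum_{0\leq j\leq t}e^{-\lambda_0(t-j)}\CN(j)^2\leq Ce^{-2\lambda t}\big\{\CN(0)+\CN_*(t)^2\big\}.
\]
Using Lemma \ref{lemY} up to time $T_1$ and Lemma \ref{lemcontr} afterwards, we obtain
\[
\CN_*(t)\leq\tfrac34\CN_*(t)+C\CN(0)+C\CN_*(t)^2 .
\]
Since $\CN_*$ is continuous, the lemma follows.
\end{proof}

\subsection{Estimate on velocity averages}
Now let $m\geq0$, and assume also that $h=w_m|f|$ is bounded. Let $h_0=h(0)\leq M$ and $\eps=\CN(0)$, so that $\eps\leq M$. We may suppose $\eps>0$. Write $(\tilde g,\tilde h,\tilde z)=e^{\lambda t}(g,h,z)$, and define
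\[
A=\operatorname*{ess\,sup}_{t,x}\,\sup_v\,[\tilde h]_{5/2}<\infty,\qquad
M_1=\sup_{t,x}\,[U(t)h_0(x,\cdot)](0)\leq CM .
\]

\begin{lemma}\label{lemA}
There is $\delta_4=\delta_4(m)>0$ such that $\eps\leq\delta_4$ implies $A\leq CM$ and $\|\tilde z\|_{L^\infty}\leq CM$. Moreover, for every $N\geq1$,
\begin{equation}\label{dens}
[\tilde h(t,x,\cdot)](0)\leq CM_1+C(N^{-1}+\eps)M+C_N\eps\qquad\text{for almost all }(t,x).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemdecay} and \ref{lemdamp}, $E(\tau)\leq Ce^{-2\lambda\tau}$. Summing Lemma \ref{lemY} over unit intervals gives $\|\tilde g\|_{Y([0,T])}+\|\tilde z\|_{L^2}\leq C\eps$. Let $\alpha,\zeta$ be given by Lemma \ref{lemline} for $\tilde g$, so that $\alpha+\|\zeta\|_{L^4}\leq C\eps$. Put
\[
H(t,x,v)=\int_0^{\min\{t,\tb\}}e^{-\lambda\tau}\big([\tilde h]+\jp v[\tilde h][\tilde g]\big)(t-\tau,x-\tau v,v)\dd\tau,
\]
and let $A_1$ be the supremum of $[H]_{5/2}$ over $[0,T]\times\overline\Omega\times\R^3$. By \eqref{mild} and \eqref{gainf},
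\begin{equation}\label{hmild}
\tilde h\leq C\big(U(t)h_0+H+\|\tilde z\|_{L^\infty}\big).
\end{equation}
The flux equation, \eqref{kd} at $v=0$ and Lemma \ref{lemJ} give
\begin{equation}\label{zinf}
\|\tilde z\|_{L^\infty}\leq C\big(M_1+A_1+\|\CJ|\tilde z|\|_{L^\infty}\big)\leq C(M_1+A_1+\eps).
\end{equation}
We shall prove that
\begin{equation}\label{A1}
A_1\leq C(N^{-1}+\eps)A+C_N\eps .
\end{equation}
Since \eqref{hmild} and \eqref{zinf} imply $A\leq C(M+A_1)$, this gives $A\leq CM$ for a large fixed $N$ and small $\delta_4$. The other assertions then follow from \eqref{hmild}--\eqref{A1}.

We use \eqref{kc} with $p=4/\vartheta$ and the change of variables $v\mapsto x-\tau v$. For $0<\vartheta<16/15$ they give
\begin{equation}\label{disp}
\big[\jp\cdot^{\vartheta/2}\zeta(t-\tau,x-\tau\,\cdot)^\vartheta\big]_{5/2}\leq C\tau^{-3\vartheta/4}\|\zeta(t-\tau)\|_{L^4_x}^\vartheta .
\end{equation}

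\smallskip
\noindent\emph{The linear term.} The parts $|v|>N$ and $\tau<1/N$ contribute at most $CA/N$ to $H$, because $\tb\leq d_\Omega/|v|$. On the remaining part $[\tilde h]\leq C_N(\alpha+\zeta)$, by \eqref{az}. By Minkowski's inequality and \eqref{disp} with $\vartheta=1$, its contribution to $A_1$ is at most
\[
C_N\alpha+C_N\int_{1/N}^\infty e^{-\lambda\tau}\tau^{-3/4}\|\zeta(t-\tau)\|_{L^4_x}\dd\tau\leq C_N\eps .
\]

\smallskip
\noindent\emph{The quadratic term.} Let $\beta=\jp v^{-7/12}\zeta$. By \eqref{az} and $g\leq h$,
\[
[\tilde g]\leq C\min\{A,\alpha+\beta\},\qquad[\tilde h]\leq C\min\{A,\jp v^m(\alpha+\beta)\}.
\]
Where $\beta\leq\alpha$, we have $[\tilde h][\tilde g]\leq C\eps A$. This part contributes at most $C\eps A$, since $\int_0^{\tb}e^{-\lambda\tau}\jp v\dd\tau\leq C$. Where $\beta>\alpha$, we have for both $\vartheta=1-\iota$ and $\vartheta=1+\iota$
\[
\jp v[\tilde h][\tilde g]\leq CA^{2-\vartheta}\jp v^{1+m\iota}\beta^\vartheta\leq CA^{2-\vartheta}\jp v^{\vartheta/2}\zeta^\vartheta,
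\]
provided that $0<\iota<1/15$ is so small that $1+m\iota\leq\frac{13}{12}(1-\iota)$.

Let $\tau_0=\eps/A$. We use $\vartheta=1-\iota$ for $\tau<\tau_0$ and $\vartheta=1+\iota$ for $\tau>\tau_0$. The exponent $3\vartheta/(4-\vartheta)$ is less than $1$ in the first case and greater than $1$ in the second. By \eqref{disp} and H\"older's inequality, each of the two ranges of $\tau$ contributes at most
\[
CA^{2-\vartheta}\|\zeta\|_{L^4}^\vartheta\Big(\int\tau^{-\frac{3\vartheta}{4-\vartheta}}\dd\tau\Big)^{\frac{4-\vartheta}4}
\leq CA^{2-\vartheta}\eps^\vartheta\tau_0^{1-\vartheta}=C\eps A .
\]
This proves \eqref{A1}.
\end{proof}

\subsection{Estimate in $L^\infty_{x,v}$}

\begin{lemma}\label{leminf}
Under the assumptions of Lemma \ref{lemA}, estimate \eqref{decayinf} holds on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{mild}, \eqref{gainf} and Lemma \ref{lemA},
\begin{equation}\label{hlast}
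\tilde h\leq CM+CM\int_0^{\min\{t,\tb\}}e^{\lambda\tau}E(\tau)\jp v[g](t-\tau,x-\tau v,v)\dd\tau .
\end{equation}
As $[g]\leq CM$, this gives $\tilde h\leq C(M+M^2)$, which is enough for $M\leq3$.

For $M>3$ we make use of the loss term. Let $R^2=\ln M$ and $g_R=g\Fi_{|\cdot|\leq R}$. Then $[g-g_R]\leq R^{-m}[h]\leq CR^{-m}M$. Also $g_R\leq CM^{1/2}(F+\mu)$, and $\int k^2|v-\eta|^{-\kappa}\dd\eta\leq C$ by \eqref{ka} and $k\leq|v-\eta|^{-1/3}$. The Cauchy--Schwarz inequality gives
\[
[g_R]_{1/2}\leq C\jp v^{-2}\int_{\R^3}|v-\eta|^\kappa g_R\dd\eta\leq CM^{1/2}\big(1+\jp v^{-1}\CA F\big).
\]
By H\"older's inequality, $[g_R]\leq[g]_{5/2}^{15/16}[g_R]_{1/2}^{1/16}$. Altogether,
\[
\jp v[g]\leq C\big(R^{-m}M+M^{31/32}\big)(\jp v+\CA F)\leq CR^{-m}M(\jp v+\CA F).
\]
Since $E\,\CA F=-\pa_\tau E$ and $E\leq Ce^{-2\lambda\tau}$, an integration by parts shows that
\[
\int_0^{\min\{t,\tb\}}e^{\lambda\tau}E(\tau)(\jp v+\CA F)\dd\tau\leq C .
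\]
Thus \eqref{hlast} gives $\tilde h\leq CM+CM^2(\ln M)^{-m/2}$.
\end{proof}

\section{Global-in-time existence}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness is contained in Lemma \ref{lemstab}.

Suppose first that $F_0/\mu$ is bounded and $\|w_0f_0\|_Y\leq2\eps_0$. Lemma \ref{lemloc} with $a=1/4+\varpi$ gives a solution which can be continued as long as $w_{m+10}f$ stays bounded. If $\eps_0$ is small, Lemma \ref{leminf} with $m+10$ in place of $m$ bounds this function uniformly in time. So the solution is global, and Lemmas \ref{lemdecay} and \ref{leminf} give \eqref{decayY} and \eqref{decayinf}.

For general data let $F_0^l=\min\{F_0,l\mu\}+c_l\mu$, $l\geq1$, where $c_l\geq0$ restores the total mass. Then $c_l\to0$ and $|f_0^l|\leq|f_0|+c_l\sqrt\mu$. For large $l$ we obtain global solutions $F^l$. By Lemmas \ref{lemY} and \ref{lemdecay}, $e^{|v|^2/6}F^l$ is bounded in $Y([0,T])$ for each $T$.

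Since $e^{|v|^2/8}(F_0^l-F_0)\to0$ in $L^{3/2}$, the sequence $F^l$ is Cauchy in the norms of Lemma \ref{lemstab}. A subsequence converges to some $F\geq0$, uniformly on the flights of almost every line, and the traces and fluxes converge in $L^{3/2}$. The bounds in $Y([0,T])$, \eqref{decayY} and \eqref{decayinf} pass to the limit by Fatou's lemma. Finally, form $d$ and $G$ from $F^l$ and $F$ as in Lemma \ref{lemstab}. Then
\[
\|Q(F^l,F^l)-Q(F,F)\|_{L^1_v}\leq C\|d\|_{L^{6/5}_v}\|G\|_{L^{12/5}_v},
\]
and this tends to zero in $L^1([0,T]\times\Omega)$ by \eqref{str}. Hence $F$ satisfies \eqref{BE} along almost every line, and it is a solution.
\end{proof}

\section{Optimality}\label{sec7}

After a translation we may assume that $\{|x|\leq4r_0\}\subset\Omega$ for some $0<r_0\leq1$. Let $a=1/4+\varpi$, and let $\sigma$ be as in Lemma \ref{lemlow}. Pointwise bounds hold for every $t$ and almost every $(x,v)$ in the indicated sets.

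\subsection{Loss of the Gaussian tail}

\begin{proof}[Proof of Theorem \ref{thm2}]
A large constant $K_0$ will be fixed in Step 2, and $R_0$ is then chosen large in terms of it. Until then, constants do not depend on $K_0$, $r$ or $R$.

\smallskip
\noindent\emph{Step 1. The data.} Put
\[
\Lambda=K_0R^{1-\kappa}r^{-1},\qquad\Pi(v)=\Lambda\frac{|v|^2}{R^2}\exp\{-(a-R^{-2})|v|^2\}.
\]
Take smooth cutoffs $0\leq\chi_1,\chi_2\leq1$ as follows. The function $\chi_1$ equals $1$ on $\{|x|\leq2\}$ and is supported in $\{|x|\leq3\}$. The function $\chi_2$ equals $1$ on $\{1\leq|v|\leq1/\sigma\}$ and is supported in $\{1/2\leq|v|\leq2/\sigma\}$. Define
\[
F_0=(1-c_0)\mu+\chi_1(x/r)\chi_2(v/R)\Pi(v),
\]
where $c_0$ is determined by the mass condition. Then $0<c_0\leq CK_0r^2R^4e^{-R^2/16}\leq1/2$ for large $R_0$. The second term of $F_0$ is at most $C\Lambda e^{-a|v|^2}$, and its support has measure at most $Cr^3R^3$. Once $K_0$ is fixed, this gives \eqref{sizes}.

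In the weaker weight we have, for large $R_0$,
\[
\|F_0\|_{1/6,3}\leq C+CK_0r^{-1}R^4e^{-R^2/48}\leq C/r .
\]
By Lemma \ref{lemloc}, the solution exists on $[0,cr]\supset[0,t_*]$, and there $\CA F\leq C\jp v/r$. So there is $c_*>0$, independent of $K_0$, such that
\begin{equation}\label{att}
E(\tau)\geq c_*\qquad\text{if }|v|\geq1\text{ and }|v|\tau\leq r .
\end{equation}

\smallskip
\noindent\emph{Step 2. The cascade.} For $j\geq0$ let
\[
R_j'=\frac R{\sigma(1-\sigma)^j},\qquad s_j=\frac{1-(1-\sigma)^j}2,\qquad
\mathcal C_j=\{s_jt_*\leq t\leq t_*,\ |x|\leq(1-s_j)r\}.
\]
We prove by induction that
\begin{equation}\label{ind}
F(t,x,v)\geq c_*\Pi(v)\qquad\text{for }(t,x)\in\mathcal C_j,\quad R\leq|v|\leq R_j'.
\end{equation}
For $j=0$ we have $|v|t\leq r$, so $F\geq c_*F_0(x-tv,v)\geq c_*\Pi(v)$ by \eqref{att}.

Assume \eqref{ind}, and let $R_j'<|v|\leq R_{j+1}'$. On $\mathcal G_v$ we have $R\leq|v'|,|u'|\leq R_j'$ and $|v'|^2+|u'|^2\leq|v|^2+1$. Hence
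$\Pi(v')\Pi(u')\geq c\Lambda R^{-2}|v|^2\Pi(v)$ there, and Lemma \ref{lemlow} gives
\[
Q_+(F,F)(t,x,v)\geq c\Lambda R^\kappa\frac{|v|^2}{R^2}\Pi(v)\qquad\text{for }(t,x)\in\mathcal C_j .
\]
Let $\tau_v=t_*R^2/(2|v|^2)$. Since $R/|v|\leq\sigma(1-\sigma)^j=2(s_{j+1}-s_j)$, we have
\[
\tau_v\leq(s_{j+1}-s_j)t_*,\qquad|v|\tau_v\leq(s_{j+1}-s_j)r .
\]
So if $(t,x)\in\mathcal C_{j+1}$, then $(t-\tau,x-\tau v)\in\mathcal C_j$ for $0\leq\tau\leq\tau_v$. The mild form of \eqref{BE} and \eqref{att} now give
\[
F(t,x,v)\geq c\,\tau_v\Lambda R^\kappa\frac{|v|^2}{R^2}\Pi(v)=\frac{c\sigma}2K_0\,\Pi(v).
\]
Fix $K_0$ so that $c\sigma K_0/2\geq c_*$. This proves \eqref{ind} for $j+1$.

Consequently $F\geq c_*\Pi(v)$ for $t_*/2\leq t\leq t_*$, $|x|\leq r/2$ and all $|v|\geq R$. Since $w_0\mu^{-1/2}\Pi\geq c\Lambda R^{-2}|v|e^{|v|^2/R^2}$ for these $v$, and $w_0\sqrt\mu$ is bounded, the theorem follows.
\end{proof}

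\subsection{The thresholds}

\begin{proof}[Proof of Theorem \ref{thm3}(i)--(iii)]
By uniqueness, the data of Theorem \ref{thm2} have no solution with $w_mf$ bounded on $[0,t_*]$. They therefore bound the thresholds from above, while Theorem \ref{thm1} bounds them from below.

(i) Here $w_0\leq\min\{1,w_m\}$. For $p\leq3$ we have $\|w_0f_0\|_{L^3}^3\leq M^{3-p}\|f_0\|_{L^p}^p$, so \eqref{small} holds if $\|f_0\|_{L^p}\leq cM^{1-3/p}$. For $p\geq3$ it holds if $\|f_0\|_{L^p}\leq\eps_0/2$. The upper bounds follow from \eqref{sizes} with $R=R_0$, taking $r=C/M$ if $p\leq3$ and $r=r_0$ otherwise.

(ii) Let $R=(2M/\eps_0)^{1/m}$ and $q=\max\{p,3\}$. Then $w_0|f_0|\leq\eps_0/2$ for $|v|>R$, and
\[
\|\Fi_{|v|\leq R}w_0f_0\|_Y\leq2M^{1-p/q}\|\Fi_{|v|\leq R}w_0f_0\|_{L^p}^{p/q},
\]
where $p/q=1$ if $p=\infty$. The last norm is at most $e^{\varpi R^2}\|f_0\|_{L^p}$. So \eqref{small} holds if $\|f_0\|_{L^p}\leq\exp(-CM^{2/m})$. Conversely, \eqref{sizes} with $r=r_0$ and $R=cM^{1/m}$ gives $\eps_p(M)\leq\exp(-cM^{2/m})$.

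(iii) By the Csisz\'ar--Kullback inequality, $\|\Fi_{|v|\leq R}w_0f_0\|_{L^1}\leq Ce^{R^2/2}\CE(F_0)^{1/2}$. The lower bound follows as in (ii) with $p=1$. For the upper bound take again the data constructed above, with $r=r_0$ and $R=cM^{1/m}$. They satisfy $|\ln(F_0/\mu)|\leq CR^2$ and $\|F_0-\mu\|_{L^1}\leq CR^4e^{-R^2/16}$. Since $s\ln s-s+1\leq(s-1)\ln s$, we get $\CE(F_0)\leq CR^6e^{-R^2/16}$.
\end{proof}

\subsection{Growth of the amplitude}

\begin{proof}[Proof of Theorem \ref{thm3}(iv)]
The data consist of particles aimed at a thin moving target. Let $R^2=128\sigma^{-2}\ln M$, $t_0=r_0/R$ and $|v_0|=R$. For $0<\delta<r_0$ define
\begin{align*}
\mathcal T_\delta&=\{(t,x):0\leq t\leq t_0,\ |x-tv_0|\leq\delta\},\\
\mathcal D_\delta&=\{(y,u):\sigma R/2\leq|u|\leq2R,\ (t,y+tu)\in\mathcal T_\delta\text{ for some }t\}.
\end{align*}
On $\mathcal D_\delta$ we have $|y|\leq4r_0$. For fixed $u$, the point $y$ lies within $\delta$ of a segment, so $|\mathcal D_\delta|\to0$ as $\delta\to0$. Set
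\[
f_0=\frac M{2w_m}\Fi_{\mathcal D_\delta}-c_\delta\sqrt\mu,
\]
where $c_\delta\to0$ is determined by the mass condition. For small $\delta$ these data are admissible and $\|w_mf_0\|_{L^\infty}\leq M$. Also $\|w_mf_0\|_{L^q}\to0$ for all $q<\infty$, so $\eps=\|w_0f_0\|_Y\to0$. As $F_0/\mu$ is bounded, Section \ref{sec5} applies to the global solution.

Since $k(0,\eta)\leq|\eta|^{-1/3}e^{-|\eta|^2/8}$, we have $M_1\leq CMe^{-\sigma^2R^2/128}+Cc_\delta\leq C$. In \eqref{dens} take $N=M$ and then $\delta$ small. Together with \eqref{gainf} this gives $\CA F\leq C\jp v$, with $C$ independent of $M$. Thus $E(\tau)\geq c$ for $\tau\leq t_0$ and $|v|\leq2R$, and so
\[
F(t,x,u)\geq cM\frac{\sqrt{\mu(u)}}{w_m(u)}\qquad\text{for }(t,x)\in\mathcal T_\delta,\quad\sigma R/2\leq|u|\leq2R .
\]
By Lemma \ref{lemlow} and conservation of energy, for $(t,x)\in\mathcal T_\delta$ and $|v-v_0|\leq1$,
\[
Q_+(F,F)(t,x,v)\geq cM^2R^\kappa R^{-(m+\kappa-1)}\frac{\sqrt{\mu(v)}}{w_m(v)} .
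\]
The lines with $|y|\leq\delta/2$ and $|v-v_0|\leq\delta/2$ stay in $\mathcal T_\delta$ up to time $t_0$, and they form a set of positive measure. Integrating along them gives
\[
\|w_mf(t_0)\|_{L^\infty}\geq cM^2R^{1-m}t_0-\|w_m\sqrt\mu\|_{L^\infty}\geq cM^2(\ln M)^{-m/2}
\]
for large $M$.
\end{proof}

\section{Appendix}

Let $\mathcal S(t)$ be the semigroup on $L^2(\Omega\times\R^3)$ of the linearized equation $(\pa_t+v\cdot\nabla_x+\nu-K)f=0$, with \eqref{BC} imposed on $\sqrt\mu f$. We quote the linear decay estimate of Guo \cite{Guo}; see also \cite{EGKM,BG}.

\begin{proposition}
There are $C,\lambda_0>0$ such that
$\|\jp v^6\mathcal S(t)\phi\|_{L^\infty}\leq Ce^{-\lambda_0t}\|\jp v^6\phi\|_{L^\infty}$
for all $t\geq0$ and all $\phi$ with $\int\sqrt\mu\,\phi\dd x\dd v=0$.
\end{proposition}

We use it in dual form. Let $\mathcal V\phi(x,v)=\phi(x,-v)$. The operator $\nu-K$ is symmetric and commutes with $\mathcal V$, so Green's formula gives $\mathcal S(t)^*=\mathcal V\mathcal S(t)\mathcal V$. Let $P_0$ be the orthogonal projection of $L^2(\Omega\times\R^3)$ onto the span of $\sqrt\mu$. If $\psi\in L^2$ and $P_0\psi=0$, then $P_0\mathcal S(t)\psi=0$ by conservation of mass. Hence
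\[
|(\mathcal S(t)\psi,\phi)|=|(\psi,\mathcal V\mathcal S(t)\mathcal V(\phi-P_0\phi))|\leq Ce^{-\lambda_0t}\|\jp v^{-6}\psi\|_{L^1}\|\jp v^6\phi\|_{L^\infty}.
\]
Taking the supremum over $\phi$, we obtain
\begin{equation}\label{L1decay}
\|\jp v^{-6}\mathcal S(t)\psi\|_{L^1}\leq Ce^{-\lambda_0t}\|\jp v^{-6}\psi\|_{L^1}\qquad\text{if }P_0\psi=0 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{ACI} H. Andr\'easson, S. Calogero and R. Illner, On blowup for gain-term-only classical and relativistic Boltzmann equations, arXiv:math-ph/0402024.
\bibitem{Ar} D. Ars\'enio, On the global existence of mild solutions to the Boltzmann equation for small data in $L^D$, \emph{Comm. Math. Phys.} 302 (2011).
\bibitem{BG} M. Briant and Y. Guo, Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, \emph{J. Differential Equations} 261 (2016).
\bibitem{CP} F. Castella and B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, \emph{C. R. Acad. Sci. Paris S\'er. I} 322 (1996).
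\bibitem{CSZ} X. Chen, S. Shen and Z. Zhang, Sharp global stability for the hard-sphere Boltzmann equation near equilibrium, arXiv:2610.38759.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, \emph{Ann. of Math.} 130 (1989).
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} 225 (2017).
\bibitem{DHWZ} R. Duan, F. Huang, Y. Wang and Z. Zhang, Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas, \emph{Arch. Ration. Mech. Anal.} 234 (2019).
\bibitem{DKL} R. Duan, G. Ko and D. Lee, The Boltzmann equation with large-amplitude initial data and specular reflection boundary condition, arXiv:2011.01503.
\bibitem{DW} R. Duan and Y. Wang, The Boltzmann equation with large-amplitude initial data in bounded domains, \emph{Adv. Math.} 343 (2019); arXiv:1703.07978.
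\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013).
\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009).
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{HJ} L.-B. He and J.-C. Jiang, Well-posedness and scattering for the Boltzmann equations: soft potential with cut-off, arXiv:1705.01212.
\bibitem{HJKLP} L.-B. He, J.-C. Jiang, J.-I. Kim, D. Lee and S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.
\bibitem{HJKL} L.-B. He, J.-C. Jiang, H.-W. Kuo and M.-H. Liang, The $L^p$ estimate for the gain term of the Boltzmann collision operator and its application, arXiv:2404.05517.
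\bibitem{JSWZZ} N. Jiang, F. Shao, D. Wei, Z. Zhang and K. Zhou, On blow-up for the cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{KK} J.-I. Kim and G. Ko, Asymptotic behavior of large-amplitude solutions to the Boltzmann equation with soft interactions in $L^p_vL^\infty_x$ spaces, arXiv:2603.11903.
\bibitem{KL} J.-I. Kim and D. Lee, On the large amplitude solution of the Boltzmann equation with large external potential and boundary effects, arXiv:2409.16814.
\bibitem{KLP} G. Ko, D. Lee and K. Park, The large amplitude solution of the Boltzmann equation with soft potential, arXiv:2104.10053.
\bibitem{LPY} D. Lee, S. Park and S.-B. Yun, Ill-posedness of the Boltzmann-BGK model in the exponential class, arXiv:2408.08163.
\bibitem{OA} OpenAI, Nonuniqueness for the periodic hard-sphere Boltzmann equation, preprint (2026), github.com/openai/math.
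\bibitem{PW} A. Pulvirenti and B. Wennberg, A Maxwellian lower bound for solutions to the Boltzmann equation, \emph{Comm. Math. Phys.} 183 (1997).
\bibitem{Qi} C. Qi, Boltzmann equation and hard sphere gas with singular initial data: well-posedness, kinetic limit, and weak stability, arXiv:2610.31570.
\end{thebibliography}

\end{document}
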